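\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\kd}{\kappa_{\mathrm{dyn}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\frac{d\theta}{2\pi}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tz}{Theorem}

\begin{document}
\title[Aizenman's Theorem Without Spectral Averaging]
{Aizenman's Theorem for OPUC Without Spectral Averaging, and the Exact Rate of Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For strongly quasi-invariant random Verblunsky coefficients, Simon deduced exponential dynamical localization of the CMV matrix from fractional moment bounds, and he asked about the converse. We prove the converse for every law. For i.i.d.\ coefficients with an arbitrary distribution $\nu$, we show that the two properties are equivalent and hold exactly when $\nu$ is not carried by a straight line. If $\int(1-|a|^2)^{-1/2}d\nu<\infty$, the exact rate of localization is $\log(1/\tau)$, where $\tau$ is the norm of an explicit average of unitary M\"obius operators. For stationary ergodic coefficients the equivalence can fail.
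\end{abstract}

\maketitle

\section{Introduction}

We compare two ways of saying that a random CMV matrix is localized. Our conventions for orthogonal polynomials on the unit circle (OPUC) are those of \cite{OPUC1,OPUC2}. Let $\alpha_0,\alpha_1,\dots$ be random points of the unit disk $\bbD$, let $\calC$ be their CMV matrix, and put $F_{k\ell}(w)=[(\calC+w)(\calC-w)^{-1}]_{k\ell}$. The first property is a fractional moment bound of the kind introduced in \cite{AM}: for a given $p\in(0,1)$,
\begin{equation}\label{FM}
\bbE\int|F_{k\ell}(e^{i\theta})|^p\,\dt\le Ce^{-\kappa|k-\ell|}.
\end{equation}
The second is dynamical localization in expectation:
\begin{equation}\label{DL}
\bbE\sup_{t\in\mathbb Z}|(\calC^t)_{k\ell}|\le Ce^{-\kappa|k-\ell|}.
\end{equation}
Let $\kappa_p$, respectively $\kd$, be the supremum of those $\kappa\ge0$ for which \eqref{FM}, respectively \eqref{DL}, holds for some $C$ and all $k,\ell$. The OPUC form of Aizenman's theorem \cite{Aiz} reads as follows.

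\begin{tz}[Simon \cite{Sim}]
Suppose that the laws of $(\alpha_0,\dots,\alpha_{j-1},\lambda\alpha_j,\lambda\alpha_{j+1},\dots)$, for $j\ge0$ and $|\lambda|=1$, have uniformly bounded densities with respect to the law of $\alpha$. Then $\kappa_p>0$ implies $\kd>0$.
\end{tz}

This hypothesis, strong quasi-invariance, permits spectral averaging, and the proof gives $\kd\ge\kappa_p/(2-p)$. It excludes, for instance, i.i.d.\ coefficients with an atom off the origin. In the i.i.d.\ case we will remove the hypothesis, decide when \eqref{FM} holds, and compute $\kd$.

For $a\in\bbD$, put
\[
\rho(a)=(1-|a|^2)^{1/2},\qquad m_a(y)=\frac{a+y}{1+\bar ay},\qquad q_a(y)=\frac{\rho(a)}{1+\bar ay}.
\]
Since $m_a'=q_a^2$, the operator $\pi(a)\phi=|q_a|\,(\phi\circ m_a)$ is unitary on $L^2(\partial\bbD,\dt)$. For a probability measure $\nu$ on $\bbD$, define
\[
P_\nu=\int\pi(a)\,d\nu(a),\qquad \tau(\nu)=\|P_\nu\|\in(0,1].
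\]

\begin{theorem}\label{T1}
Let the $\alpha_j$ be i.i.d.\ with an arbitrary distribution $\nu$ on $\bbD$.
\begin{enumerate}
\item[(a)] The following are equivalent: {\rm(i)} $\kappa_p>0$ for some $p<1$; {\rm(ii)} $\kd>0$; {\rm(iii)} $\supp\nu$ is not contained in a straight line; {\rm(iv)} $\tau(\nu)<1$.
\item[(b)] $\kd$ and all the $\kappa_p$ are at most $\log(1/\tau(\nu))$.
\item[(c)] If $\int\rho(a)^{-1}d\nu(a)<\infty$, then
\begin{equation}\label{exact}
\kd=\sup_{p<1}\kappa_p=\log\frac1{\tau(\nu)}.
\end{equation}
\end{enumerate}
\end{theorem}

{\it Remarks.} 1. Parts (a) and (b) assume no regularity and no moments, so the Lyapunov exponent need not exist. The condition in (c) holds whenever $\nu$ has compact support or a bounded density. We have not been able to remove it.

\smallskip
2. Under that condition, \eqref{FM} with a rate $\kappa$ implies \eqref{DL} with every smaller rate. By \eqref{exact}, this is optimal as $p\uparrow1$.

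\smallskip
3. If $\nu$ is rotation invariant, then $\tau(\nu)=\int\rho(a)|1-a|^{-1}d\nu$. If $\nu$ is uniform on the three points $re^{2\pi ij/3}$ with $r>\frac12$, then $\kd=\frac12\log\frac98$. See Section~\ref{s10}. For every two-point distribution, $\kd=0$.

\smallskip
The next two results do not assume independence. The first answers the question which closes \cite{Sim}.

\begin{theorem}\label{T2}
For arbitrary random Verblunsky coefficients, $\kappa_p\ge p\,\kd$ for all $p\in(0,1)$.
\end{theorem}

\begin{theorem}\label{T3}
{\rm(a)} If the $\alpha_j$ lie in a fixed compact subset of $\bbD$ and have any joint law, then $\kd=\lim_{p\uparrow1}\kappa_p$.

{\rm(b)} There is a stationary ergodic sequence, taking finitely many values, with $\kappa_{1/10}>0$ and $\kd=0$.
\end{theorem}

Other unitary versions of Aizenman's theorem are due to Hamza--Joye--Stolz \cite{HJS} and Joye--Schaefer--Warzel \cite{JSW}; both use spectral averaging. The work closest to Theorem~\ref{T1} is that of Bucaj et al.~\cite{B+} and Zhu \cite{Zhu}. For compactly supported nontrivial $\nu$, Zhu proves dynamical localization in expectation, at an unspecified rate, on arcs avoiding an exceptional set of at most three points. For such $\nu$, the implication (iii)$\Rightarrow$(ii) is close to that theorem, once the exceptional set is known to be empty. For Schr\"odinger operators, Hurtado \cite{Hur} treats heavy tails under a logarithmic moment condition. Jitomirskaya--Kr\"uger--Liu \cite{JKL} showed that the exact dynamical rate for the supercritical Diophantine almost Mathieu operator is the Lyapunov exponent, and they asked about random models. Macera \cite{Mac} showed that the answer is different for the Anderson model, without determining the rate.

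Two ideas replace spectral averaging. The first is deterministic. An eigenfunction which is large at both $k$ and $\ell$ forces two analytic functions to be large on a common region of $\bbD$, and these functions depend on disjoint sets of coefficients. The second is an estimate which turns an $L^2$ bound in the boundary condition into an $L^2$ bound in the spectral parameter, with no exponential loss. The use of norms like $\tau(\nu)$ at a fixed spectral parameter is old; see Kesten \cite{Kes}, Furstenberg \cite{Fur}, and Shubin--Vakilian--Wolff \cite{SVW}.

Section~\ref{s2} collects formulae and Section~\ref{s3} proves Theorem~\ref{T2}. Section~\ref{s4} studies $\tau(\nu)$. The two ideas above occupy Sections~\ref{s5} and~\ref{s6}, and Section~\ref{s7} deals with heavy tails. Theorems~\ref{T1} and~\ref{T3} are proved in Sections~\ref{s8} and~\ref{s9}, and Section~\ref{s10} gives examples.

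\section{Schur Functions and the Green's Function}\label{s2}

Throughout, $k<\ell$, $n=\ell-k$, and $\rho_j=\rho(\alpha_j)$. The letters $C,c$ denote positive constants, and $\|\cdot\|_2$ is the norm of $L^2(\partial\bbD,\dt)$. For $y,y'\in\overline\bbD$ we have $\rho(a)/2\le|q_a(y)|\le2/\rho(a)$ and
\begin{equation}\label{mob}
\begin{gathered}
m_a(y')-m_a(y)=q_a(y)q_a(y')(y'-y),\\
\frac{q_a(y)}{q_a(y')}-1=\frac{\bar a}{\rho(a)}\,q_a(y)(y'-y).
\end{gathered}
\end{equation}

Let $\mu$ be the measure with Verblunsky coefficients $\alpha_j$, let $\varphi_j$ be its orthonormal polynomials, and let $f_j$ be its Schur iterates. In terms of $x_j=w\varphi_j/\varphi_j^*$ and $y_j=wf_j$, the Szeg\H{o} and Schur recursions are
\begin{equation}\label{rec}
x_{j+1}=w\,m_{-\bar\alpha_j}(x_j),\qquad y_j=w\,m_{\alpha_j}(y_{j+1}).
\end{equation}
Define, with empty products equal to $1$,
\[
g_{k\ell}=\prod_{j=k}^{\ell-1}q_{-\bar\alpha_j}(x_j)=\frac{\varphi_k^*}{\varphi_\ell^*},\qquad
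h_{k\ell}=\prod_{j=k}^{\ell-1}q_{\alpha_j}(y_{j+1}),\qquad
R_{k\ell}=\prod_{j=k}^{\ell-1}\frac2{\rho_j}.
\]
Thus $g_{k\ell}$ depends only on the $\alpha_j$ with $j<\ell$, and $h_{k\ell}$ only on those with $j\ge k$. Reversing the order of the coefficients and replacing $\alpha_j$ by $-\bar\alpha_j$ exchanges $(x,g)$ and $(y,h)$. We call this {\it reflection}.

Write $H_{k\ell}(w,y)$ for the product defining $h_{k\ell}$ when the recursion is started from $y_\ell=y$. It depends only on $\alpha_k,\dots,\alpha_{\ell-1}$, it is analytic and zero-free near $\overline\bbD^2$, and $1/H_{k\ell}$ is affine in $y$. For $|w|=1$, $|H_{k\ell}|^2$ is the modulus of the derivative of the disk automorphism $y_\ell\mapsto y_k$. For $w,w',y\in\overline\bbD$,
\begin{equation}\label{frozen}
|H_{k\ell}(w',w'y)|\le\exp\bigl(2|w-w'|R_{k\ell}^2\bigr)\,|H_{k\ell}(w,wy)|.
\end{equation}
Indeed, by \eqref{mob} the two orbits satisfy $|y_j'-y_j|\le\frac43|w-w'|R_{j\ell}^2$, and the ratio of the $j$th factors has modulus at most $1+(2/\rho_j)^2|y_{j+1}'-y_{j+1}|$.

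A {\it truncated system} is obtained by replacing some $\alpha_N$ by a unimodular number, which is $1$ unless we say otherwise. Only indices up to $N$ are then used, $\mu$ lives on $N+1$ points, and the $y_j$ are finite Blaschke products. As $N\to\infty$, the measures converge weakly and the $y_j$ converge locally uniformly. The Bernstein--Szeg\H{o} approximation gives $\|g_{k\ell}\|_{H^2}=1$. Reflecting a truncated system and letting $N\to\infty$, we get $\|h_{k\ell}\|_{H^2}\le1$.

With $\vartheta_j=x_jy_j/w$, Khrushchev's formula \cite[Theorem~9.2.4]{OPUC2} states that
\begin{equation}\label{khr}
\frac1{1-\vartheta_j(w)}=\int\frac{|\varphi_j(\zeta)|^2\,d\mu(\zeta)}{1-\bar\zeta w}.
\end{equation}
Put
\[
G_{k\ell}=\frac{h_{k\ell}}{1-\vartheta_k}=\frac{g_{k\ell}}{1-\vartheta_\ell},\qquad
I_p(k,\ell)=\int|G_{k\ell}(e^{i\theta})|^p\,\dt .
\]
The two expressions agree for $n=1$ by \eqref{rec}, and hence for all $n$. They lie in $H^p$ for $p<1$. The next fact is a form of \cite[Theorem~4.4.1]{OPUC1}.

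\begin{proposition}\label{P2}
Almost everywhere on $\partial\bbD$, $\max(|F_{k\ell}|,|F_{\ell k}|)=2|G_{k\ell}|$. Hence $\kappa_p$ is the decay rate of $\bbE I_p(k,\ell)$.
\end{proposition}

\begin{proof}
Use the factorization $\calC=\mathcal{LM}$. Let $v=(1-w\calC^{-1})^{-1}\delta_k$ and $v'=\mathcal L^{-1}v$, so that $F_{\ell k}=2v_\ell$ and $v=\delta_k+w\mathcal M^{-1}v'$. In a truncated system, solving the $2\times2$ blocks from the right gives, for $j\ge k$,
\begin{align*}
v_j'&=f_jv_j, & v'_{j+1}&=q_{\alpha_j}(y_{j+1})v_j &&(j\text{ even}),\\
v_j&=\delta_{jk}+wf_jv'_j, & v_{j+1}&=wq_{\alpha_j}(y_{j+1})v'_j &&(j\text{ odd}).
\end{align*}
Solving from the left gives $v_k=1+x_kv_k'$ for even $k$, and $wv_k'=x_kv_k$ for odd $k$. In both cases $v_k=1/(1-\vartheta_k)$. These relations persist as $N\to\infty$. So on $\partial\bbD$, $|v_\ell|$ equals $|G_{k\ell}|$ for even $\ell$ and $|f_\ell G_{k\ell}|$ for odd $\ell$. For $F_{k\ell}$, use $\calC^T=\mathcal{ML}$, which exchanges the parities.
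\end{proof}

Finally, let $z\in\partial\bbD$ and let $u_j$ be a fixed positive multiple of $|\varphi_j(z)|$. The unimodular numbers $x_j^\circ=x_j(z)$ and $y_j^\circ=z/x_j^\circ$ solve both recursions \eqref{rec} at $w=z$, and
\begin{equation}\label{circ}
|q_{-\bar\alpha_j}(x_j^\circ)|=\frac{u_j}{u_{j+1}},\qquad |q_{\alpha_j}(y^\circ_{j+1})|=\frac{u_{j+1}}{u_j}.
\end{equation}
This follows from $y^\circ_{j+1}=m_{-\alpha_j}(\overline{x_j^\circ})$ and $m_{-a}=m_a^{-1}$.

\section{From Dynamics to Fractional Moments}\label{s3}

For an atom $z$ of $\mu$, let $u_j=u_j(z)=\mu(\{z\})^{1/2}|\varphi_j(z)|$. These are the moduli of the entries of a normalized eigenvector of $\calC$. Define
\[
A(k,\ell)=\sup_z u_k(z)u_\ell(z),\qquad Q(k,\ell)=\int|\varphi_k\varphi_\ell|\,d\mu .
\]
The spectral measure of the pair $\delta_k,\delta_\ell$ has total variation $Q(k,\ell)$. Its atoms are Ces\`aro limits of $\bar z^t(\calC^t)_{k\ell}$. Therefore
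\begin{equation}\label{AQ}
A(k,\ell)\le\sup_t|(\calC^t)_{k\ell}|=\sup_t|(\calC^t)_{\ell k}|\le Q(k,\ell).
\end{equation}
The following lemma, in the spirit of \cite{DJLS}, closes this chain of inequalities.

\begin{lemma}\label{L3}
Suppose $\mu$ is a.s.\ pure point and $\bbE A(k,\ell)\le Ce^{-\kappa n}$ for all $k<\ell$, where $\kappa>0$. Then $\bbE Q(k,\ell)\le C'ne^{-\kappa n}$, with $C'$ depending only on $C$ and $\kappa$.
\end{lemma}

\begin{proof}
Since $\sum_ju_j^2=1$, we have $Q(k,\ell)=\sum_j\sum_zu_j^2u_ku_\ell$. Also $\sum_zu_iu_j\le1$ for all $i,j$. Hence
\[
Q(k,\ell)\le\sum_{j<k}A(j,\ell)+(n+1)A(k,\ell)+\sum_{j>\ell}A(k,j).\qedhere
\]
\end{proof}

The function $|\varphi_k\varphi_\ell|$ is continuous, so $Q(k,\ell)$ is the limit of its values in the truncated systems. Consequently,
\begin{equation}\label{trunc}
\bbE A(k,\ell)\le Ce^{-\kappa n}\text{ in all truncated systems}\quad\Longrightarrow\quad\kd\ge\kappa .
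\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let \eqref{DL} hold with $\kappa>0$. Then $\sum_\ell\sup_t|(\calC^t)_{\ell0}|^2<\infty$ a.s., so the orbit of $\delta_0$ is precompact and $\mu$ is pure point. By \eqref{AQ} and Lemma~\ref{L3}, $\bbE Q(k,\ell)\le Cne^{-\kappa n}$. The last step is standard (compare \cite{AW}). Kolmogorov's theorem \cite[Section~4.2]{Dur} bounds the integrals of $|F_{k\ell}|^p$ and $|F_{\ell k}|^p$ by $C_pQ(k,\ell)^p$, and Jensen's inequality gives $\kappa_p\ge p\kappa$.
\end{proof}

\section{The Averaged M\"obius Operator}\label{s4}

The substitution $y\mapsto-\bar y$ conjugates $\pi(a)$ to $\pi(-\bar a)$, so reflection does not change $\tau(\nu)$.

\begin{lemma}\label{L41}
The following are equivalent: {\rm(1)} $\tau(\nu)=1$; {\rm(2)} there are probability measures $\lambda,\lambda'$ on $\partial\bbD$ with $(m_a)_*\lambda=\lambda'$ for all $a\in\supp\nu$; {\rm(3)} $\supp\nu$ lies in a straight line.
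\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Take unit vectors $\phi_j$ with $\|P_\nu\phi_j\|_2\to1$. Then
\[
\int\|\pi(a)\phi_j-P_\nu\phi_j\|_2^2\,d\nu=1-\|P_\nu\phi_j\|_2^2\to0 .
\]
Along a subsequence, the integrand tends to zero $\nu$-a.e., and $|P_\nu\phi_j|^2\dt$ and $|\phi_j|^2\dt$ have weak limits $\lambda$ and $\lambda'$. Since $m_a$ carries $|\pi(a)\phi_j|^2\dt$ to $|\phi_j|^2\dt$, we get (2) for a.e.\ $a$. By continuity it holds on the support.

(2)$\Rightarrow$(3). The equation $m_a(b)=b'$ can be written
\[
a-bb'\bar a=b'-b .
\]
For $b,b'\in\bbD$ it determines $a$. For $b,b'\in\partial\bbD$ it says that $a$ lies on the chord $[-b,b']$. This settles the case where $\lambda$ is a point mass.

If $\lambda$ is not carried by two points, its stabilizer among disk automorphisms is compact, and so fixes some $b\in\bbD$. Then $m_a(b)$ is constant on $\supp\nu$, so $\nu$ is a point mass.

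Suppose $\lambda$ and $\lambda'$ have two-point supports $\{b_1,b_2\}$ and $\{b_1',b_2'\}$. Each $a\in\supp\nu$ lies on both $[-b_1,b_1']$ and $[-b_2,b_2']$, or on both $[-b_1,b_2']$ and $[-b_2,b_1']$. If the chords of one pair coincide, those of the other pair reduce to points of $\partial\bbD$. Otherwise $\supp\nu$ has at most two points. In each case (3) holds.

(3)$\Rightarrow$(1). Choose $b,b'\in\partial\bbD$ with $m_a(b)=b'$ on $\supp\nu$. Let $\phi_{b,\delta}(y)$ be $|y-b|^{-1/2}$ for $|y-b|>\delta$ and zero elsewhere. By \eqref{mob}, $\|\pi(a)\phi_{b',\delta}-\phi_{b,\delta}\|_2$ stays bounded as $\delta\downarrow0$, while $\|\phi_{b,\delta}\|_2\to\infty$. Normalizing and using dominated convergence gives $\tau(\nu)=1$.
\end{proof}

\begin{lemma}\label{L42}
Let the $\alpha_j$ be independent with laws $\nu_j$. Let $W\ge1$ be a function on $\bbD$ with $\tau(\nu_j)+\bbE W(\alpha_j)-1\le\tau$ for all $j$. Put $\Psi(w,y)=\bbE\bigl[|H_{k\ell}(w,y)|\prod_{j=k}^{\ell-1}W(\alpha_j)\bigr]$. Then for $|w|\le1$ and $|y|<1$,
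\[
\|\Psi(w,\cdot)\|_2\le\tau^n,\qquad \Psi(w,y)\le\sqrt2\,\tau^n(1-|y|^2)^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $|w|=1$, let $U_w\phi(y)=\phi(wy)$. On $\partial\bbD$,
\begin{equation}\label{prod}
|H_{k\ell}(w,\cdot)|=\pi(\alpha_{\ell-1})U_w\cdots\pi(\alpha_k)U_w1 .
\end{equation}
Since $\|\bbE\,W(\alpha_j)\pi(\alpha_j)\|\le\tau$, the first bound holds for $|w|=1$. In each variable, $\Psi$ is at most the Poisson integral of its boundary values. This extends the first bound to $|w|<1$. It also gives the second, because the Poisson kernel at $y$ has squared norm $(1+|y|^2)/(1-|y|^2)$.
\end{proof}

In the rest of this section the $\alpha_j$ are i.i.d. For $|z|=|y|=1$, we have
\begin{equation}\label{pois}
|H_{0T}(z,y)|^2=\frac{1-|b_T|^2}{|y-b_T|^2},
\end{equation}
where $b_T$ is the preimage of $0$ under $y_T\mapsto y_0$.

\begin{lemma}\label{L43}
If $\tau(\nu)<1$, there is a bounded Borel function $T:\partial\bbD\to\{1,2,\dots\}$ such that, for both $\nu$ and its reflection,
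\[
\bbP\bigl(|H_{0,T(z)}(z,y)|\ge\tfrac34\bigr)\le2^{-8}\qquad(z,y\in\partial\bbD).
\]
\end{lemma}

\begin{proof}
We use the following theorem of Furstenberg, which needs no moment assumption (\cite{Fur}; see \cite[Chapter~III]{BL}). If $\gamma_j$ are i.i.d.\ disk automorphisms with no common invariant probability measure on $\partial\bbD$, then $\gamma_1\circ\dots\circ\gamma_T(0)$ converges a.s.\ to a point of $\partial\bbD$ whose law has no atoms.

By Lemma~\ref{L41}, this applies to $\gamma_j=(zm_{\alpha_j})^{-1}$, and $\gamma_1\circ\dots\circ\gamma_T(0)$ has the law of $b_T$. By \eqref{pois}, $|H_{0T}(z,y)|\ge\frac34$ implies $|y-b_T|^2\le2(1-|b_T|^2)$. So for each $z$, $\sup_y\bbP(|H_{0T}(z,y)|\ge\frac34)\to0$ as $T\to\infty$. This supremum is upper semicontinuous in $z$, and compactness of $\partial\bbD$ finishes the proof.
\end{proof}

\begin{proposition}\label{P44}
For every $\nu$ and every $p<1$, $\kappa_p\le\log(1/\tau(\nu))$.
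\end{proposition}

\begin{proof}
In this proof, $H$ and $P_\nu$ are formed from the reflected law. Let
\[
a_T(z)=\bbE\min_{|y|=1}|H_{0T}(z,y)|^p .
\]
This function is continuous on $\partial\bbD$, and $a_{T+T'}\ge a_Ta_{T'}$ by independence. Suppose \eqref{FM} holds with rate $\kappa$. Since $|G_{0n}|\ge\frac12|g_{0n}|$,
\[
\int a_T^j\,\dt\le\int a_{jT}\,\dt\le2\,\bbE I_p(0,jT)\le Ce^{-\kappa jT}.
\]
Letting $j\to\infty$ gives $a_T(z)\le e^{-\kappa T}$ for {\it every} $z$.

Now take $z=-1$. Each map $-m_a$ is an involution, so $S=P_\nu U_{-1}$ is selfadjoint. By \eqref{pois},
\[
\int|H_{0T}(-1,e^{i\theta})|\,\dt\le C(1-|b_T|)^{1/2}\log\frac2{1-|b_T|}\le C_p\min_{|y|=1}|H_{0T}(-1,y)|^p .
\]
With \eqref{prod}, this gives $\|S^T1\|_2^2=\langle1,S^{2T}1\rangle\le C_pe^{-2\kappa T}$. As $S$ preserves positivity, $\|S^T\phi\|_2\le C\|\phi\|_\infty e^{-\kappa T}$ for bounded $\phi$. Such $\phi$ are dense, so the spectral theorem gives $\tau(\nu)=\|S\|\le e^{-\kappa}$.
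\end{proof}

\section{A Deterministic Substitute for Spectral Averaging}\label{s5}

Fix an atom $z$ of $\mu$, in a truncated or untruncated system. Let $u_j$ be as in Section~\ref{s3}, and put
\[
\eta_j=\rho_ju_ju_{j+1}.
\]
These numbers measure how far the orbit $y_j^\circ$ can be perturbed.

\begin{lemma}\label{L51}
Let $w,\tilde y_{i'}\in\overline\bbD$, and let $\tilde y_j=wm_{\alpha_j}(\tilde y_{j+1})$ for $i\le j<i'$. Suppose
\[
u_{i'}^2|\tilde y_{i'}-y^\circ_{i'}|+|w-z|\le\delta,\qquad \delta\sum_{j=i}^{i'-1}\eta_j^{-1}\le\frac18 .
\]
Then for $i\le s\le t\le i'$,
\[
u_s^2|\tilde y_s-y_s^\circ|\le2\delta,\qquad \prod_{j=s}^{t-1}|q_{\alpha_j}(\tilde y_{j+1})|\ge\frac34\,\frac{u_t}{u_s}.
\]
The reflected statement holds for the $x$-recursion.
\end{lemma}

\begin{proof}
Let $d_j=u_j^2|\tilde y_j-y_j^\circ|$ and $r_j=|q_{\alpha_j}(\tilde y_{j+1})/q_{\alpha_j}(y^\circ_{j+1})|$. By \eqref{mob} and \eqref{circ},
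\[
|r_j^{-1}-1|\le d_{j+1}/\eta_j,\qquad d_j\le u_j^2|w-z|+r_jd_{j+1}.
\]
Suppose $d_j\le2\delta$ for all $j>s$. Then $\sum_{j\ge s}|r_j^{-1}-1|\le\frac14$, so every product of distinct $r_j$ with $j\ge s$ lies in $[\frac34,\frac43]$. Since $\sum u_j^2\le1$, it follows that $d_s\le\frac43\delta$. Downward induction proves both claims.
\end{proof}

For a finite Blaschke product $B$, $z,z'\in\partial\bbD$ and $w\in\bbD$, Julia's inequalities give
\begin{equation}\label{julia}
\begin{gathered}
|B(w)-B(z)|\le2|B'(z)|\,\frac{|w-z|^2}{1-|w|^2},\\
|B(z')-B(z)|^2\le|B'(z)B'(z')|\,|z'-z|^2 .
\end{gathered}
\end{equation}
Both follow from the Schwarz inequality for the positive kernel $(1-B(w)\overline{B(z)})/(1-w\bar z)$.

\begin{proposition}\label{P52}
Let $\eta=\min_{k\le j<\ell}\eta_j$ and $\eps=\eta/(144n)$, and let
\[
\Omega=\{w:\ \eps/2\le1-|w|\le\eps,\ |\arg(w/z)|\le\eps\}.
\]
Then $\eta\ge u_ku_\ell/R_{k\ell}$, and for $w\in\Omega$ and $k\le j<\ell$,
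\begin{equation}\label{res}
|g_{kj}(w)h_{j+1,\ell}(w)|\ge\frac{u_ku_\ell}{2u_ju_{j+1}},\qquad |G_{k\ell}(w)|\ge\frac{c\,u_ku_\ell}{\eps}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{circ}, $u_j\ge u_k/R_{kj}$ and $u_{j+1}\ge u_\ell/R_{j+1,\ell}$, which gives the first claim.

In a truncated system, \eqref{khr} shows that $\vartheta_j(z)=1$, so $y_j(z)=y_j^\circ$. Differentiating \eqref{rec} along the circle and using \eqref{circ}, we find
\begin{equation}\label{der}
u_j^2|x_j'(z)|=\sum_{i\le j}u_i^2\le1,\qquad u_j^2|y_j'(z)|=\sum_{i\ge j}u_i^2\le1 .
\end{equation}
On $\Omega$ we have $|w-z|\le2\eps$, so \eqref{julia} gives
\[
u_k^2|x_k(w)-x_k^\circ|\le16\eps,\qquad u_\ell^2|y_\ell(w)-y^\circ_\ell|\le16\eps .
\]
The same bounds hold in an untruncated system: truncate it with $\alpha_N=y_N^\circ/z$, keep the same $u_j$, and let $N\to\infty$.

Apply Lemma~\ref{L51} in both directions with $\delta=18\eps$. We get $|g_{kj}(w)|\ge\frac34u_k/u_j$ and $|h_{j\ell}(w)|\ge\frac34u_\ell/u_j$ for $k\le j\le\ell$, and also $u_k^2|y_k(w)-y_k^\circ|\le36\eps$. Since $x_k^\circ y_k^\circ=z$, we conclude that $|1-\vartheta_k(w)|\le C\eps/u_k^2$. This proves \eqref{res}.
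\end{proof}

\section{Integration Over the Spectral Parameter}\label{s6}

Lemma~\ref{L42} controls $\bbE|H_{k\ell}(w,y)|$ in $L^2$ with respect to $y$. We need to control it along the graph $y=y_\ell(w)$, very near the circle, where the pointwise bound is useless. We approach the circle in stages.

\begin{proposition}\label{P61}
Let the $\alpha_j$ be independent with $\tau(\nu_j)\le\tau_0<\tau$ and $\bbE\rho_j^{-1}\le M$. There is $C=C(\tau_0,\tau,M)$ such that, with or without truncation, for all $D\ge1$,
\[
\bigl\|\,\bbE|h_{k\ell}((1-e^{-D})\,\cdot\,)|\,\bigr\|_2\le(Cn)^{C(1+\log D)}\,\tau^n .
\]
The same bound holds for $g_{k\ell}$.
\end{proposition}

\begin{proof}
By reflection it suffices to treat $h$. Choose $\beta\in(0,1]$ with $\tau_0+(2M)^\beta-1\le\tau$. Then Lemma~\ref{L42} applies with $W=1$ and with $W=(2/\rho)^\beta$. Let
\[
B(D)=\max_{k\le i\le\ell}\tau^{i-\ell}\bigl\|\,\bbE|h_{i\ell}((1-e^{-D})\,\cdot\,)|\,\bigr\|_2 .
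\]
Since $|y_\ell(w)|\le|w|$, Lemma~\ref{L42} gives $B(1)\le C$. It therefore suffices to prove
\begin{equation}\label{step}
B(D')\le Cn\,B(D)\qquad\text{for }1\le D\le D'\le(1+\beta)D .
\end{equation}

Fix $w=(1-e^{-D})e^{i\theta}$. Let $w'=(1-e^{-D'})e^{i\theta'}$ with $|\theta'-\theta|\le e^{-D}$, so that $|w-w'|\le2e^{-D}$. Write $\langle\cdot\rangle$ for the root mean square over these $\theta'$. We claim that for every nonrandom analytic $f:\bbD\to\bbD$ and all $i\le j$,
\begin{equation}\label{claim}
\bigl\langle\,|f(w')-f(w)|\ \bbE|H_{ij}(w',w'f(w'))|\,\bigr\rangle\le C\tau^{j-i}.
\end{equation}
We split the expectation according to the size of $R_{ij}$.

On the event $R_{ij}^2>e^D$, we have $1\le e^{-\beta D/2}R_{ij}^\beta$. By Lemma~\ref{L42} and the Schwarz--Pick lemma, this event contributes, at each $w'$, at most
\begin{align*}
Ce^{-\beta D/2}\tau^{j-i}\frac{|f(w')-f(w)|}{(1-|f(w')|^2)^{1/2}}
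&\le\frac{Ce^{-\beta D/2}\tau^{j-i}\,|w'-w|}{(1-|w|^2)^{1/2}(1-|w'|^2)^{1/2}}\\
&\le Ce^{(D'-D-\beta D)/2}\,\tau^{j-i}\le C\tau^{j-i}.
\end{align*}

On the event $R_{ij}^2\le e^D$, \eqref{frozen} allows us to replace $H_{ij}(w',w'f(w'))$ by $H_{ij}(w,wf(w'))$ at the cost of a constant. Set
\[
V(y)=|y-f(w)|^2\bigl(\bbE|H_{ij}(w,wy)|\bigr)^2 .
\]
This is an average of moduli of analytic functions, so it is at most its Poisson integral $\widetilde V$. The mean of a positive harmonic function over our arc of points $w'$ is at most $C$ times its value at $w$, as one checks on Poisson kernels. Hence the mean of $V(f(w'))$ is at most $C\widetilde V(f(w))$. The factor $|y-f(w)|^2$ cancels the denominator of the Poisson kernel at $f(w)$, so
\[
\widetilde V(f(w))=(1-|f(w)|^2)\,\bigl\|\,\bbE|H_{ij}(w,w\,\cdot\,)|\,\bigr\|_2^2\le\tau^{2(j-i)} .
\]
Here we used Lemma~\ref{L42} and the monotonicity of integral means. This proves \eqref{claim}.

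By \eqref{mob}, $|q_a(y')-q_a(y)|\le\rho(a)^{-1}|m_a(y')-m_a(y)|$. Telescoping the product $h_{i\ell}$ thus gives
\[
|h_{i\ell}(w')|\le|h_{i\ell}(w)|+\sum_{j=i}^{\ell-1}|H_{ij}(w',w'f_j(w'))|\,|f_j(w')-f_j(w)|\,\frac{|h_{j+1,\ell}(w)|}{\rho_j}.
\]
In the $j$th term, first integrate out $\alpha_i,\dots,\alpha_{j-1}$, which are independent of $f_j$, $\rho_j$ and $h_{j+1,\ell}$. Then use Minkowski's inequality and \eqref{claim}. As $\rho_j$ and $h_{j+1,\ell}$ are independent,
\[
\bigl\langle\bbE|h_{i\ell}(w')|\bigr\rangle\le\bbE|h_{i\ell}(w)|+CM\sum_{j=i}^{\ell-1}\tau^{j-i}\,\bbE|h_{j+1,\ell}(w)| .
\]
Taking $L^2$ norms in $\theta$ yields \eqref{step}.
\end{proof}

\begin{theorem}\label{T62}
Let the $\alpha_j$ be independent, not necessarily identically distributed, with $\tau(\nu_j)\le\tau_0<1$ and $\bbE\rho_j^{-1}\le M$. Then $\kd\ge\log(1/\tau_0)$.
\end{theorem}

\begin{proof}
Work in a truncated system, and put $r=1-e^{-8n^2}$. Suppose $A(k,\ell)\ge e^{-n^2}$ and $R_{k\ell}\le e^{n^2}$. Apply Proposition~\ref{P52} to an atom attaining $A(k,\ell)$; then $1-\eps\le r$. Choose $j$ with $\eta_j=\eta$, and integrate the first bound in \eqref{res} over the arc of $\Omega$ where $|w|=1-\eps$. Since integral means increase with the radius,
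\[
A(k,\ell)\le Cn\sum_{j=k}^{\ell-1}\int|g_{kj}(re^{i\theta})|\,\rho_j^{-1}\,|h_{j+1,\ell}(re^{i\theta})|\,\dt .
\]
The three factors in each integrand are independent. Moreover, $\bbP(R_{k\ell}>e^{n^2})\le(2M)^ne^{-n^2}$. For $\tau\in(\tau_0,1)$, the Schwarz inequality and Proposition~\ref{P61} now give
\[
\bbE A(k,\ell)\le(1+(2M)^n)e^{-n^2}+e^{C\log^2(n+1)}\tau^n .
\]
Use \eqref{trunc} and let $\tau\downarrow\tau_0$.
\end{proof}

\section{Distributions Without Moments}\label{s7}

The factor $\rho_j^{-1}$ in the last proof may be too large to integrate. But a coefficient with tiny $\rho_j$ almost decouples the matrix, and so nearly fixes the values of $y_j^\circ$ and $x_{j+1}^\circ$. To be precise, let $e_j=\alpha_j/|\alpha_j|$, with $e_j=1$ if $\alpha_j=0$. Then
\[
m_{\alpha_j}(y)-e_j=\frac{(1-|\alpha_j|)(y-e_j)}{1+\bar\alpha_jy}.
\]
This identity, its reflection, and \eqref{circ} give
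\begin{equation}\label{cut}
u_j^2|y_j^\circ-ze_j|\le2\eta_j,\qquad u_{j+1}^2|x_{j+1}^\circ+z\bar e_j|\le2\eta_j .
\end{equation}

\begin{theorem}\label{T71}
If the $\alpha_j$ are i.i.d.\ and $\tau=\tau(\nu)<1$, then $\kd>0$.
\end{theorem}

\begin{proof}
Let $T_0$ bound the function $T$ of Lemma~\ref{L43}. Put $K=e^{\gamma n}$, with $\gamma>0$ so small that $K^{48}\tau^{n/2}$ and $K^42^{-n/(2T_0)}$ decay exponentially. Choose $0<\beta\le\min(\gamma/64,1/(5T_0))$ so small that an $n$-element set has at most $K$ subsets of size at most $\beta n$. We take $n$ large and work in a truncated system.

By \eqref{trunc}, it suffices to show that the existence of an atom $z$ with $u_ku_\ell\ge1/K$ is exponentially unlikely. Such an atom has $u_k,u_\ell\ge1/K$. We may assume that at most $\beta n$ indices $j\in[k,\ell)$ have $\rho_j<1/K$, since the contrary has probability at most $2^n\bbP(\rho_0<1/K)^{\beta n}\le e^{-n}$. Let $\eta$ and $\Omega$ be as in Proposition~\ref{P52}.

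\smallskip
{\it Case 1: $u_ju_{j+1}\le K^{10}\eta$ for some $j\in[k,\ell)$.} Put
\[
X_j(w)=(1-|w|^2)^{1/2}|g_{kj}(w)|,\qquad Y_j(w)=(1-|w|^2)^{1/2}|h_{j+1,\ell}(w)| .
\]
By \eqref{res}, $X_jY_j\ge cK^{-11}/n\ge K^{-12}$ on $\Omega$. The hyperbolic area of $\Omega$ is bounded below, so
\[
V_j:=\int_\bbD X_j^4Y_j^4\,\frac{d^2w}{(1-|w|^2)^2}\ge cK^{-48}.
\]
For fixed $j$, the functions $X_j$ and $Y_j$ are independent, and the $H^2$ bounds of Section~\ref{s2} show that both are at most $1$. Suppose $\ell-j-1\ge(n-1)/2$. Then $\bbE Y_j(w)^4\le C\tau^{n/2}$ for all $w$, by Lemma~\ref{L42}. Carleman's inequality \cite{Car}, $\int_\bbD|g|^4d^2w\le\pi\|g\|_{H^2}^4$, then gives $\bbE V_j\le C\tau^{n/2}$. If instead $j-k\ge(n-1)/2$, exchange $X_j$ and $Y_j$. So Case~1 has probability at most $CnK^{48}\tau^{n/2}$.

\smallskip
{\it Case 2: $u_ju_{j+1}>K^{10}\eta$ for all $j\in[k,\ell)$.} By reflection, assume that the minimum $\eta$ is attained at an index at most $j_0=\lfloor(k+\ell-1)/2\rfloor$.

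{\it Step 1: two thresholds.} If $\eta_j\le K^9\eta$, then $\rho_j<1/K$, so there are at most $\beta n$ such $j$. For $t=\eta$ and for $t=K^7\eta$, with sums over $j\in[k,\ell)$,
\[
\int_t^{Kt}\Bigl(s\sum_{\eta_j>s}\eta_j^{-1}\Bigr)\frac{ds}s\le\sum_j\min\Bigl(1,\frac{Kt}{\eta_j}\Bigr)\le\beta n+\frac nK\le\frac1{32}\int_t^{Kt}\frac{ds}s .
\]
Hence there are $s_1\in[\eta,K\eta]$ and $s_2\in[K^7\eta,K^8\eta]$ with
\begin{equation}\label{gap}
4s_i\sum_{\eta_j>s_i}\eta_j^{-1}\le\frac18\qquad(i=1,2).
\end{equation}

{\it Step 2: the left half locates $z$.} For $k\le j\le j_0$, let $\sigma_j$ be the probability measure $|\varphi_k|^2d\mu$ of the system truncated by replacing $\alpha_j$ with $e_j$. Using quantiles, choose at most $K^3+1$ points meeting every closed arc of $\sigma_j$-measure greater than $K^{-3}$. Let $Z$ be the union of these sets over $j$. Then $Z$ depends only on $\alpha_0,\dots,\alpha_{j_0}$, and $|Z|\le2nK^3$.

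Let $j_1\le j_0$ be the first index in $[k,\ell)$ with $\eta_{j_1}\le s_1$. Put $w=(1-s_1)z$, noting that $s_1\le K^{-9}$. By \eqref{cut} and \eqref{gap}, Lemma~\ref{L51} applies on $[k,j_1]$ with $\tilde y_{j_1}=we_{j_1}$ and $\delta=4s_1$. It gives $|\tilde y_k-y_k^\circ|\le8K^2s_1$. Also $|x_k(w)-x_k^\circ|\le2K^2s_1$, by \eqref{julia} and \eqref{der}. So \eqref{khr}, for the system truncated at $j_1$, yields
\[
\frac1{22K^2s_1}\le\Bigl|\int\frac{d\sigma_{j_1}(\zeta)}{1-\bar\zeta w}\Bigr|\le\frac{\sigma_{j_1}\{|\zeta-z|\le K^3s_1\}}{s_1}+\frac1{(K^3-1)s_1}.
\]
The arc on the right therefore has measure greater than $K^{-3}$. Thus some $z_0\in Z$ satisfies $|z-z_0|\le K^4\eta$.

{\it Step 3: two orbits at $z_0$.} Given any $z_0\in Z$ and any $S\subset[k,\ell)$ meeting $[k,j_0]$, define unimodular sequences as follows. Let $z_1$ be a point nearest to $z_0$ in $\{\zeta\in\partial\bbD:|y_\ell'(\zeta)|\le K^2\}$, with $z_1=1$ if this set is empty. Put
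\[
\tilde y_\ell=y_\ell(z_1),\qquad \tilde y_j=z_0e_j\quad\text{and}\quad\tilde x_{j+1}=-z_0\bar e_j\quad\text{for }j\in S .
\]
For $j\notin S$, continue both sequences by \eqref{rec} at $w=z_0$. Take $J\ge n/(2T_0)-2$ consecutive blocks of $T(z_0)$ indices in $(j_0,\ell)$. Call a block {\it $x$-bad} if it misses $S$ and the product of $|q_{-\bar\alpha_j}(\tilde x_j)|$ over it is at least $\frac34$. Define {\it $y$-bad} in the same way, using $|q_{\alpha_j}(\tilde y_{j+1})|$.

Now take $z_0$ from Step~2 and $S=\{j:\eta_j\le s_2\}$. Then $|S|\le\beta n\le J/2$. By \eqref{der}, $|y_\ell'(z)|\le K^2$. So $|z_1-z|\le2K^4\eta$, and \eqref{julia} gives $|\tilde y_\ell-y_\ell^\circ|\le2K^6\eta\le s_2$. By \eqref{cut} and \eqref{gap}, Lemma~\ref{L51} applies with $\delta=4s_2$, in both directions, between consecutive elements of $S\cup\{\ell\}$. On a block $[s,t)$ missing $S$, the two products are therefore at least $\frac34u_s/u_t$ and $\frac34u_t/u_s$. Every such block is thus $x$-bad or $y$-bad, and at least $J/4$ blocks are bad in the same way.

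{\it Step 4: the probability.} Condition on $\alpha_0,\dots,\alpha_{j_0}$, and fix $z_0\in Z$ and $S$. Reveal the blocks from left to right. By Lemma~\ref{L43}, each is $x$-bad with conditional probability at most $2^{-8}$. So $J/4$ or more are $x$-bad with probability at most $2^J2^{-2J}$. The same bound holds for $y$-bad blocks: reveal the $\alpha_j$ with $j\ge\ell$ first, and then proceed from right to left. Summing over $z_0$ and over the at most $K$ choices of $S$, Case~2 has probability at most $CnK^42^{-n/(2T_0)}$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{s8}

Theorem~\ref{T2} and Proposition~\ref{P44} give
\[
p\,\kd\le\kappa_p\le\log(1/\tau(\nu))\qquad(0<p<1).
\]
This proves (b), as well as (ii)$\Rightarrow$(i)$\Rightarrow$(iv). Theorem~\ref{T71} is (iv)$\Rightarrow$(ii), and Lemma~\ref{L41} contains (iii)$\Leftrightarrow$(iv). Under the hypothesis of (c), we also have $\kd\ge\log(1/\tau(\nu))$, by Theorem~\ref{T62} if $\tau(\nu)<1$ and trivially otherwise. Letting $p\uparrow1$ gives \eqref{exact}. \qed

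\section{Dependent Coefficients}\label{s9}

In this section, $L$ is a nonrandom upper bound for the numbers $2/\rho_j$.

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
By Theorem~\ref{T2}, it suffices to prove
\begin{equation}\label{dep}
\kd\ge\kappa_p-2(p^{-1}-1)\log L ,
\end{equation}
and we may assume that the right side is positive.

We first show that $\mu$ is a.s.\ pure point. Let $\delta=L^{-2\ell}$ and $|w|=1-\delta$. If $\zeta\in\partial\bbD$ and $|\zeta-w|\le2\delta$, the reflection of \eqref{frozen} gives $|g_{0\ell}(w)|\ge c/|\varphi_\ell(\zeta)|$. Taking real parts in \eqref{khr}, we get
\[
|G_{0\ell}(w)|\ge\frac c\delta\int_{|\zeta-w|\le2\delta}|\varphi_\ell|\,d\mu .
\]
Average over $\arg w$, and use $|G_{0\ell}(w)|^p\le2I_p(0,\ell)/\delta$ together with $I_p\le C_p$. The result is
\[
Q(0,\ell)\le C\delta^{1-1/p}I_p(0,\ell).
\]
Hence $\sum_\ell\bbE Q(0,\ell)<\infty$. Almost surely, then, $\sum_\ell|\varphi_\ell(z)|<\infty$ for $\mu$-a.e.\ $z$, and every such $z$ is an eigenvalue.

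Next, the second bound in \eqref{res} gives $I_p(k,\ell)\ge c\,\eps^{1-p}(u_ku_\ell)^p$, where $\eps\ge u_ku_\ell/(144nL^n)$. Thus
\[
A(k,\ell)\le C(nL^n)^{1-p}I_p(k,\ell).
\]
Lemma~\ref{L3} and \eqref{AQ} now give \eqref{dep}.
\end{proof}

The counterexample uses palindromes, in the manner of Jitomirskaya--Simon \cite{JS}.

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
Let $\nu$ be uniform on three noncollinear points, so that $\tau=\tau(\nu)<1$. A {\it cell} of size $r$ is a word
\[
(a_1,\dots,a_r,\ -\bar a_r,\dots,-\bar a_1,\ a_{r+1},\dots,a_{2r}),
\]
where the $a_j$ are i.i.d.\ with law $\nu$. Concatenate independent cells, choosing size $r$ with probability proportional to $r^{-3}$. The mean length is finite, so this process has a stationary ergodic version $\alpha$. A cell of size $r$ starts at a given site with probability $cr^{-3}$.

{\it Fractional moments.} Condition on the cell boundaries. The interval $[k,\ell)$ splits into at most seven intervals, each of which either lies in one third of a cell or is a union of whole cells. Let $[s,t)$ be the longest. In the first case its coefficients are i.i.d. In the second, each palindrome contributes an operator of norm at most $1$ to the expectation of \eqref{prod}, and the remaining coefficients are i.i.d. In both cases
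\[
\bbE|H_{st}(z,0)|\le\tau^{(t-s)/3}\le\tau^{n/21}\qquad(|z|=1).
\]
Since $1/H_{st}$ is affine in $y$ and zero-free on $\overline\bbD^2$, we have $h_{st}=H_{st}(w,0)/(1-\psi)$ for a Schur function $\psi$ with $\psi(0)=0$. Thus
\[
G_{k\ell}=H_{st}(w,0)\cdot h_{ks}\cdot h_{t\ell}\cdot(1-\psi)^{-1}\cdot(1-\vartheta_k)^{-1}.
\]
The last four factors are uniformly bounded in $H^{1/2}$. H\"older's and Jensen's inequalities give $\bbE I_{1/10}(k,\ell)\le C\tau^{n/210}$.

{\it Dynamics.} Suppose a cell of size $r$ starts at $0$. Fix $z\in\partial\bbD$, and put $u_j=|\varphi_j(z)|$, $\hat u_j=u_{2r-j}$, and $\hat x_j=y^\circ_{2r-j}$. By the symmetry of the cell, for $0\le j<r$ the pair $(\hat x_j,\hat u_j)$ obeys the same relations \eqref{rec} and \eqref{circ} as $(x_j^\circ,u_j)$. By \eqref{mob}, the quantity $\omega=u_j\hat u_j|x_j^\circ-\hat x_j|$ is independent of $j\in[0,r]$, and
\[
\Bigl|\frac{\hat u_{j+1}}{u_{j+1}}-\frac{\hat u_j}{u_j}\Bigr|\le\frac{\omega}{\rho_ju_ju_{j+1}} .
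\]
Now $\omega\le2u_0u_{2r}$ and $\hat u_r=u_r$. Sum over $r-i\le j<r$, multiply by $u_{r-i}^2$, and integrate against $\mu$. This gives
\[
1\le Q(r-i,r+i)+2iL^{2i}Q(0,2r).
\]
If $\kd>0$, the proof of Theorem~\ref{T2} shows that $\bbE Q$ decays exponentially. With $i=\lfloor\sqrt r\rfloor$, we would obtain $r^{-3}\le Ce^{-c\sqrt r}$ for all $r$, which is false.
\end{proof}

\section{Remarks}\label{s10}

1. If $\nu$ is rotation invariant, then $P_\nu$ is selfadjoint, because $\pi(a)^*=\pi(-a)$. It preserves positivity and has $1$ as an eigenfunction. Its norm is therefore the corresponding eigenvalue, $\int\rho(a)|1-a|^{-1}d\nu$.

\smallskip
2. Let $\nu$ be uniform on the points $re^{2\pi ij/d}$, where $d\ge3$ and $r>\cos(\pi/d)$. The isometric circles of the involutions $-m_a$, $a\in\supp\nu$, are then disjoint. So these involutions generate a free product of $d$ groups of order two, and the translates of a finite union of arcs tile $\partial\bbD$ up to a null set. Thus $P_\nu U_{-1}$ is a direct sum of copies of simple random walk on the $d$-regular tree. Kesten's formula \cite{Kes} gives
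\[
\kd=\log\frac d{2\sqrt{d-1}},
\]
independently of $r$.

\smallskip
3. For a noncollinear $\nu$ with $\int\rho^{-1}d\nu=\infty$, we have shown only that $0<\kd\le\log(1/\tau(\nu))$. We expect equality. A proof would need a sharp form of Section~\ref{s7}, where Lemma~\ref{L43} supplies no rate.

\end{document}
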